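# How much relative gradient error can acceleration tolerate?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize a smooth strongly convex function with condition number $\kappa$, using gradients with adversarial relative error $\alpha$. For $\alpha\le 1/2$ we show that the deterministic oracle complexity is $\kappa^{1/2+\Theta(1/\ln(1/\alpha))}$, up to absolute constant factors. Hence Nesterov's complexity $O(\sqrt\kappa)$ is attainable if and only if $\alpha$ is polynomially small in $\kappa$. We also show that gradient descent can be beaten polynomially for every fixed $\alpha<1$, and we determine the exact exponent for quadratics.

## 1. Problem and results

Let $f$ be $L$-smooth and $\mu$-strongly convex on a Euclidean space, and put $\kappa=L/\mu$. A query $x$ returns an arbitrary vector $\tilde g$ with
$$\|\tilde g-\nabla f(x)\|\le\alpha\|\nabla f(x)\|,\qquad 0<\alpha<1 .$$
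Let $\mathcal N(\kappa,\alpha)$ be the least number of queries with which a deterministic method, knowing $\mu,L,\alpha$, can guarantee to halve the initial gap $f-f^*$ in every dimension. Restarting reduces the gap by a factor $\varepsilon$ in $\mathcal N\lceil\log_2(1/\varepsilon)\rceil$ queries.

### Previous results

The model is due to Polyak [2], who showed that gradient descent has complexity $O_\alpha(\kappa)$. The bounds below omit the logarithm of the accuracy.

**Upper bounds.** Acceleration was shown to survive for $\alpha\lesssim\kappa^{-1/2}$ [3, 4], and the bound $O(\sqrt\kappa+\alpha\kappa)$ followed [5]. The best known bound is $O(\sqrt\kappa+\alpha^2\kappa)$. It is due to Gaucher, Dieuleveut and Hendrikx [6], Vasin, Tyurin and Gasnikov [7], and Tyurin et al. [8]. The last of these covers all $\alpha<1$, with factors depending on $1-\alpha$. For fixed $\alpha$, none of these bounds improves on the order of gradient descent.

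**Lower bounds.** Vasin and Gasnikov [9] proved that linear-span methods need $\Omega(\kappa^{p(\alpha)})$ queries to halve the distance to the minimizer, already on quadratics. Here
$$p(\alpha)=\frac{\pi}{2(\pi-\arcsin\alpha)}=\frac12+\Theta(\alpha).$$

So full acceleration was known to be possible for $\alpha\lesssim\kappa^{-1/4}$, and impossible for span methods when $\alpha\ln\kappa\to\infty$. Closing this gap, and deciding whether $p(\alpha)$ is sharp even for quadratics, are left open in [9].

### New results

Throughout, $c,C>0$ denote absolute constants.

**Theorem 1.** For all $\kappa\ge1$ and $0<\alpha\le1/2$,
$$c\,\kappa^{\frac12+\frac{c}{\ln(1/\alpha)}}\ \le\ \mathcal N(\kappa,\alpha)\ \le\ C\,\kappa^{\frac12+\frac{3.5}{\ln(1/\alpha)}} .$$
The lower bound needs no span assumption. It holds even if the oracle also returns exact function values.

In particular, **$\mathcal N(\kappa,\alpha(\kappa))=O(\sqrt\kappa)$ if and only if $\alpha(\kappa)\le\kappa^{-\delta}$ for some $\delta>0$ and all large $\kappa$.**

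**Theorem 2.** For every $\alpha<1$, we have $\mathcal N(\kappa,\alpha)\le C_\alpha\,\kappa^{1-c\sqrt{1-\alpha}}$.

Since $1-p(\alpha)=\Theta(\sqrt{1-\alpha})$, this saving in the exponent has the optimal order among span methods.

**Theorem 3.** Fix $\alpha<1$ and let $\kappa$ be large. On quadratics, a linear-span method reduces both $\|x-x^*\|$ and $f-f^*$ by a factor $\varepsilon$ within $C_\alpha\kappa^{p(\alpha)}\ln^2\!\kappa\,\ln(\kappa/\varepsilon)$ queries.

Thus the exponent of [9] is exact for quadratics. By Theorem 1, general functions are polynomially harder than quadratics for every sufficiently small fixed $\alpha$.

We do not determine the exact exponent for general functions at a given $\alpha$. Our lower bound concerns one halving of the gap and does not cover randomized methods. We count only oracle calls; our methods store all past gradients.

### Techniques and related work

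Mohammadi, Razaviyayn and Jovanović [1] study additive white noise in two-step momentum methods on quadratics. They read speed and robustness from one scalar picture. A rate is attained when the spectral segment lies in a suitable triangle, and noise amplification is governed by reciprocal distances to the stability boundary. They then trade speed for amplification along a one-parameter family joining gradient descent to an accelerated method.

Section 2 applies this margin picture to quadratics, with a lens in place of their triangle. A general function has no fixed spectrum, so Section 3 instead derives a scalar amplification factor from interpolation inequalities. It then composes circulations recursively, without letting this factor grow with the depth. The lower bound in Section 4 is a separate construction. Notation is local to each section.

## 2. Quadratics: proof of Theorem 3

Designing iterations by conformal maps is classical [10]. The lens map below is the one used for the lower bound in [9].

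Put $\eta=1/\ln\kappa$, $a=\eta\mu$ and $b=L/\eta$. If $\lambda\in[\mu,L]$ and $|z-\lambda|\le(\alpha+\eta)\lambda$, then for large $\kappa$,
$$\Big|\arg\frac{z-a}{b-z}\Big|\le|\arg z|+|\arg(1-a/z)|+|\arg(1-z/b)|\le\phi:=\arcsin\alpha+C_\alpha\eta<\frac\pi2. \tag{1}$$
Let $q=2-2\phi/\pi$. Define $\rho\in(0,1)$, and a meromorphic function $\chi$ on $|w|<1/\rho$, by
$$\frac{1-\rho}{1+\rho}=\Big(\frac ab\Big)^{1/q},\qquad \frac{a-\chi(w)}{b-\chi(w)}=\Big(\frac{1-\rho w}{1+\rho w}\Big)^{q}.$$
Then $\chi(0)=\infty$ and $\chi(1)=0$. The last expression has argument of modulus less than $\pi-\phi$. Hence $\chi$ omits the lens (1), and
$$|\chi(w)-\lambda|\ge(\alpha+\eta)\lambda\qquad\text{for all }\lambda\in[\mu,L].$$

Expand $1/\chi=\sum_{i\ge1}h_iw^i$, which has real coefficients, and run
$$x_t=x_0+\sum_{i<t}h_{t-i}\tilde g_i .$$
Let $g_t=\nabla f(x_t)$. In an eigendirection of the Hessian with eigenvalue $\lambda$, let $G$ and $E$ be the formal generating series of $g_t$ and $\tilde g_t-g_t$. Then $G=g_0/(1-w)+\lambda(G+E)/\chi$, so
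$$G=\frac{1+T}{1-w}\,g_0+TE,\qquad T=\frac{\lambda}{\chi-\lambda}.$$
On $|w|<1/\rho$ the function $T$ is analytic, with $|T|\le1/(\alpha+\eta)$ and $T(1)=-1$. By the maximum principle, $|(1+T)/(1-w)|\le 2/(\alpha(1-\rho))$.

Put $S_t^2=\sum_{i\le t}\rho^{-2i}\|g_i\|^2$. Parseval's identity and causality give
$$S_t\le\frac{2\|g_0\|}{\alpha(1-\rho)}+\frac{\alpha}{\alpha+\eta}S_t,\qquad\text{hence}\qquad \|g_t\|\le\frac{2\rho^t\|g_0\|}{\alpha\eta(1-\rho)} .$$
Finally, $1/q=p(\alpha)+O_\alpha(\eta)$, so $1-\rho\ge(\eta^2/\kappa)^{1/q}\ge c_\alpha\eta^2\kappa^{-p(\alpha)}$. Passing from gradient norms to distances or gaps loses at most a factor $\kappa$. ∎

## 3. Upper bounds for general functions

### 3.1 A scalar test for robustness

A *circulation* on $\{*,1,\dots,N\}$ is a family of edge weights $\lambda_{jk}\ge0$ with equal inflow and outflow at each vertex. We assume that it contains the *main cycle* $*\to1\to\dots\to N\to*$ with weight $t>0$, and that no other flow meets $*$.

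For scalars or vectors $g_1,\dots,g_N$, with $g_*=0$, put
$$\xi_j=\sum_k\lambda_{jk}(g_j-g_k),\qquad \mathcal E(g)=\frac12\sum_{j,k}\lambda_{jk}\|g_j-g_k\|^2=\sum_{j=1}^N\langle g_j,\xi_j\rangle .$$
The form $\mathcal E$ is positive definite, so $g\mapsto(\xi_1,\dots,\xi_N)$ is invertible. Let $\nu$ be a positive probability vector, and write $\|g\|_\nu^2=\sum_j\nu_j\|g_j\|^2$.

**Lemma 4.** Let $A,A'>0$ with $A\alpha^2<1$. Suppose that for each $k\in\{1,\dots,N\}$, every scalar $g$ with $\xi_{k+1}=\dots=\xi_N=0$ satisfies
$$\|g\|_\nu^2\le A\sum_{j<k}\nu_jg_j^2+A'\mathcal E(g). \tag{2}$$
Then $\mathcal N(\kappa,\alpha)\le N$ whenever $1/t\ge\Gamma\kappa$, where
$$\Gamma=\frac{4A'}{1-A\alpha^2}\Big(\frac{1+\alpha}{1-\alpha}\Big)^2 .$$

The proof sums interpolation inequalities, as in performance estimation [11], and obtains the step sizes by matrix completion. For exact gradients, a related elimination appears in [12]. We use the Dym–Gohberg theorem [13]:

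> If the entries of a real symmetric matrix are specified in a band about the diagonal, and all fully specified principal blocks are positive definite, then the matrix has a positive definite completion.

*Proof.* Normalize $L=1$ and put $\tau=(1+A\alpha^2)/2<1$. Regard
$$\mathcal Q=A'\mathcal E(g)+A\|\tilde g-g\|_\nu^2-\tau\|g\|_\nu^2$$
as a quadratic form in the ordered scalar variables $\tilde g_1,\dots,\tilde g_N,\xi_1,\dots,\xi_N$.

Restrict it to $N+1$ consecutive variables $\tilde g_k,\dots,\tilde g_N,\xi_1,\dots,\xi_k$. By (2), the restriction is at least
$$(1-\tau)\|g\|_\nu^2+A\sum_{j\ge k}\nu_j(\tilde g_j-g_j)^2,$$
so it is positive definite. The entries outside this band are exactly the pairs $(\tilde g_i,\xi_j)$ with $i<j$. Hence there are numbers $H_{ji}$ with
$$\mathcal Q+A'\sum_{i<j}H_{ji}\langle\xi_j,\tilde g_i\rangle\ge0 . \tag{3}$$
Summing over coordinates extends (3) to vectors.

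Run $x_j=x_1-\sum_{i<j}H_{ji}\tilde g_i$. Take $x_1=0$ and $x_*=x^*$, and put $g_j=\nabla f(x_j)$ and $\Delta=f(x_1)-f^*$. Smooth convexity gives
$$f(x_j)-f(x_k)\ge\langle g_k,x_j-x_k\rangle+\tfrac12\|g_j-g_k\|^2 .$$
Sum this with weights $\lambda_{jk}$ over all edges except $*\to1$. Then add $t\Delta\ge\frac t2\|g_1\|^2$. Conservation of flow yields
$$2t\Delta\ \ge\ \mathcal E(g)-\sum_{j=1}^N\langle\xi_j,x_j\rangle=\mathcal E(g)+\sum_{i<j}H_{ji}\langle\xi_j,\tilde g_i\rangle .$$
By (3) and the oracle condition, $(\tau-A\alpha^2)\|g\|_\nu^2\le2A't\Delta$.

Output the query $\hat x$ with the smallest $\|\tilde g_j\|$. Then $\|\nabla f(\hat x)\|^2\le\Gamma t\Delta$. Strong convexity gives $f(\hat x)-f^*\le\Gamma\kappa t\Delta/2\le\Delta/2$. ∎

### 3.2 A self-similar circulation

Fix integers $n\ge32$, $s\ge64$ and $m\ge1$. Put $S=n+s$, and define
$$U_i=(1-i/S)^{-2}\quad(0\le i\le n),\qquad K=\sum_{i=0}^{n-1}U_i,$$
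$$\pi_i=U_{i-1}/K,\qquad a_i=U_i-U_{i-1}\qquad(1\le i\le n).$$
As $s\to\infty$, the weights $U_i$ become the constant weights of gradient descent. For bounded $s$ they have the inverse-square profile of Kim and Fessler's OGM-G [14].

Since $K=S^2\sum_{r=s+1}^Sr^{-2}$,
$$\frac{n^2}{s+1}\le\frac{S^2n}{(s+1)(S+1)}\le K\le\frac{nS}{s}.$$
The $\pi_i$ increase with $i$, and $\pi_n\le\frac1n+\frac1{s+1}$. Also $a_i/U_i\le2/(S-i+1)$. With $\sigma=2\sqrt K/S$, we obtain
$$\pi_i\le\tfrac1{16},\qquad \pi_{i+1}\le2\pi_i,\qquad \frac{a_i}{U_i}\le\sigma\sqrt{\pi_i},\qquad \sigma^2\le\frac{4n}{sS}\le\frac1{16}. \tag{4}$$

Let $N=n^m$, and identify $\{1,\dots,N\}$ with the words $\{1,\dots,n\}^m$ in lexicographic order. Let $\nu=\pi^{\otimes m}$. A *block of level $l$* consists of the $n^l$ words with a given prefix of length $m-l$. For such a block $B$, put $t_B=K^{-l}\nu(B)$. Its children $B_1,\dots,B_n$ satisfy $t_{B_i}=U_{i-1}t_B$.

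The circulation is the sum of the following cycles:

- the main cycle, with weight $t=K^{-m}$;
- for each block $B$ of level at least 1, each $i$ and each $j\in B_i$, the cycle $j\to j+1\to\dots\to\max B\to j$, with weight $t_Ba_i\nu_j/\nu(B_i)$.

Call a cycle *exterior to $B$* if it is the main cycle or belongs to a strict ancestor of $B$. We will use the following fact.

**(F)** The exterior cycles that enter $B$ from the preceding vertex and traverse all of $B$ have total weight at least $t_B$. In particular, $\lambda_{j-1,j}\ge\nu_j$, where vertex $0$ means $*$.

This holds for the top block. If it holds for $B$, the corresponding weight for $B_i$ is at least $t_B(1+a_1+\dots+a_{i-1})=t_{B_i}$.

**Lemma 5.** For every integer $h\ge0$, inequality (2) holds with
$$A=1+\frac{128n^2}{s(n+s)}+12\cdot16^{-h},\qquad A'=48\,(n/\pi_1)^h .$$
These constants do not depend on $m$.

*Proof.* Fix $k$, and a scalar $g$ with $\xi_j=0$ for $j>k$. Let $B^l$ be the level-$l$ block containing $k$, and let $e_l=\max B^l$. Define $k_l$ by $B^{l-1}=B^l_{k_l}$. Write $\bar g(B)$ for the $\nu$-average of $g$ on $B$.

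Let $u_l$ be the total weight of the cycles exterior to $B^l$ that pass through $e_l$. By (F), $u_l\ge t_{B^l}$. Define $b_{m+1}=0$ and
$$b_l=\frac{u_lb_{l+1}+t_{B^l}\sum_{i\le k_l}a_i\,\bar g(B^l_i)}{u_l+t_{B^l}\sum_{i\le k_l}a_i}\qquad(1\le l\le m). \tag{5}$$

*Step 1: $g=b_l$ on $(e_{l-1},e_l]$.* All edges from a vertex in $(e_{l-1},e_l)$ end in $(e_{l-1},e_l]$, and the forward edges lead to $e_l$. By the maximum principle, $g$ is constant on this interval.

We show by downward induction that, over the cycles counted in $u_l$, the weighted mean of $g$ at the successor of $e_l$ is $b_{l+1}$. For $l=m$ this says $g_*=0$. Assume it for $l$.

- If $k_l<n$, the equation $\xi_{e_l}=0$ reduces to $g_{e_l}=b_l$. Indeed, every cycle through $e_l$ not represented in (5) moves next into the interval where $g$ is constant. On the cycles counted in $u_{l-1}$, the successor of $e_{l-1}$ is $e_{l-1}+1$, which has value $b_l$.
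- If $k_l=n$, then $e_{l-1}=e_l$, the interval is empty, and the assertion for $l-1$ is (5) itself.

*Step 2: the indices after $k$.* Put
$$X_l^2=\sum_{i<k_l}\sum_{j\in B_i^l}\nu_jg_j^2,\qquad Y_l=\sqrt{\nu(B^l)}\,|\bar g(B^l)|,\qquad Z_l=\sqrt{\nu(B^l)}\,|b_l|,$$
with $Z_{m+1}=0$. Let $X,Y,Z$ be the Euclidean norms of $(X_l)_{l\ge1}$, $(Y_l)_{l\ge0}$ and $(Z_l)_{l\ge1}$. Then $X^2=\sum_{j<k}\nu_jg_j^2$ and $Y_0^2=\nu_kg_k^2$. By Step 1,
$$\|g\|_\nu^2\le X^2+Y_0^2+Z^2 .$$
The denominator in (5) is at least $t_{B^l}U_{k_l}$. So (4), Step 1 and Cauchy–Schwarz give
$$Z_l\le\tfrac14Z_{l+1}+\sigma\sqrt n\,X_l+\sigma Y_{l-1},\qquad Y_l\le X_l+\tfrac14Y_{l-1}+Z_l .$$
Taking norms, we get $Y\le\frac43(Y_0+X+Z)$ and $\frac34Z\le\sigma\sqrt nX+\sigma Y$. Since $\sigma\le\frac14$ and $n\ge32$, these imply $Z\le4\sigma\sqrt nX+Y_0$. Therefore
$$\|g\|_\nu^2\le(1+32\sigma^2n)X^2+3Y_0^2 . \tag{6}$$

*Step 3: the index $k$.* If $k\le n^h$, put $j=0$ and $g_0=0$. Otherwise, let $B'$ be the level-$h$ block just before $B^h$. By (4), $\nu(B')\ge\nu(B^h)/2\ge16^h\nu_k/2$. So some $j\in B'$ satisfies $\nu_kg_j^2\le2\cdot16^{-h}X^2$.

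In both cases $k-j\le2n^h$, and $\lambda_{i-1,i}\ge\nu_i\ge\pi_1^h\nu_k/2$ for $j<i\le k$. Cauchy–Schwarz along this path gives
$$Y_0^2\le2\nu_kg_j^2+2\nu_k(g_k-g_j)^2\le4\cdot16^{-h}X^2+16(n/\pi_1)^h\mathcal E(g).$$
Substitute this into (6) and use (4). ∎

### 3.3 Choice of parameters

**Upper bound in Theorem 1.** If $\alpha>1/40$, the claimed exponent exceeds 1 and gradient descent suffices. Otherwise take $s=64$, $h=0$,
$$m=\Big\lceil\frac{\ln(500\kappa)}{\ln(1/\alpha)}\Big\rceil,\qquad n=\big\lceil32(500\kappa)^{1/(2m)}\big\rceil\le33\alpha^{-1/2}.$$
Then $A\le3n$, so $A\alpha^2\le1/2$ and $\Gamma\le500$. Also $K^m\ge(n^2/65)^m\ge500\kappa$. Lemma 4 gives
$$\mathcal N\le n^m\le33^m\sqrt{500\kappa}.$$
Finally, $m\le3+\ln\kappa/\ln(1/\alpha)$ and $\ln33<3.5$. ∎

**Proof of Theorem 2.** Put $\delta=\sqrt{1-\alpha^2}$. Take $n=32$, $s=\lceil1024/\delta\rceil$, and $h$ with $12\cdot16^{-h}\le\delta^2/8$. Then $A\le1+\delta^2/4$. So $A\alpha^2<1$, and $\Gamma$ depends only on $\alpha$.

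From $U_i\ge1+2i/S$ we get $K\ge32(1+\delta/35)$. Choosing the least $m$ with $K^m\ge\Gamma\kappa$ gives
$$\mathcal N\le32(\Gamma\kappa)^{\ln32/\ln K}\le C_\alpha\kappa^{1-c\delta}. \qquad ∎$$

## 4. The lower bound

We use the resisting oracle of Nemirovski and Yudin, with smoothing as in Guzmán and Nemirovski [15]. The new ingredient is a composition that gains a constant factor over the noiseless bound each time it is applied. Fix $\alpha\le1/2$.

### 4.1 Resisting systems

A *system* is a deterministic rule that maintains a finite convex function $F$ on some $\mathbb R^M$, and a set $U$ of *revealed* coordinates, initially empty.

A point $y$ is *admissible* if $y\le0$ and $y_i\ge-1$ for all $i\notin U$. A *probe* is a pair $(y,g)$ with $y$ admissible and $g\in\partial F(y)$. After a probe, the system may enlarge $U$ and lower $F$ pointwise. However, $F$ must always stay above the tangent planes of all probes so far.

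The system can be *closed* at any time, and it is closed after its $n$-th probe. On closing, it reveals all coordinates and may lower $F$ one last time.

The system has *type* $(n,E,G,V)$, where $E,G,V\ge1$, if the following hold.

- **(S0)** At all times, $F(0)\le0$ and all subgradients of $F$ lie in $[0,G]^M$.
- **(S1)** Until closing, $F\ge-E$ at admissible points.
- **(S2)** Every probe satisfies $\|g_{U^c}\|^2\le\alpha^2(\|g\|^2-1/V)$, where $U$ is taken after the probe.
- **(S3)** After closing, there is $w\ge0$ with $\|w\|^2\le V$ and $\langle g,w\rangle\ge1$ for every subgradient $g$ of $F$, at every point.

Define the *chain* $\operatorname{Ch}(\zeta_1,\dots,\zeta_r)=\max_i\,(\zeta_i-2(i-1))$. It has the following property.

**(Ch)** If all $\zeta_i\le0$ and $\zeta_k\ge-1$, then $-2r<\operatorname{Ch}\le0$, and no term after the $k$-th attains the maximum.

Thus $F=\operatorname{Ch}(y_1,\dots,y_r)$, revealing coordinate $k$ after probe $k$, is a system of type $(r,2r,1,r)$.

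**Lemma 6.** If a system of type $(n,E,G,V)$ exists and $\kappa\ge1+8EGV$, then $\mathcal N(\kappa,\alpha)\ge n$.

*Proof.* Let a method start at $0\in\mathbb R^{M+n}$ and make fewer than $n$ queries. Treat its output as one more query, and then close the system. Repeated queries receive their earlier answers.

When coordinate $i$ is revealed, choose a unit vector $v_i$ orthogonal to all queries so far and to all previously chosen vectors. With $\mu=1/(8EV)$ and the final $F$, define
$$f(x)=\min_{y\le0}\Big\{F(y)+\frac G2\|\xi(x)-y\|^2\Big\}+\frac\mu2\|x\|^2,\qquad \xi_i(x)=\langle v_i,x\rangle .$$
This function is $\mu$-strongly convex and $(G+\mu)$-smooth, so its condition number is at most $\kappa$.

At a query $x$, the vector $\xi=\xi(x)$ is already known, because $\xi_i=0$ for unrevealed $i$. Compute the minimizer $y$ using the current $F$. Optimality gives
$$s:=G(\xi-y)=g+g^\perp,\qquad g\in\partial F(y),\quad g^\perp\ge0,\quad g^\perp_iy_i=0 .$$
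For unrevealed $i$, this forces $s_i=g_i=-Gy_i$. So $y$ is admissible. Submit the probe $(y,g)$, and answer $\tilde g=\mu x+\sum_{i\in U}s_iv_i$.

The tangent plane is preserved, so $y$ remains the minimizer for the final $F$, with the same value. Hence $f(x)$ can be reported exactly, and $\nabla f(x)=\mu x+\sum_is_iv_i$. Moreover,
$$\langle s,\xi\rangle\ge\langle s,y\rangle=\langle g,y\rangle\ge F(y)-F(0)\ge-E .$$
Therefore $\|\nabla f(x)\|^2\ge\|s\|^2-2\mu E\ge\|g\|^2-1/V$. The error has norm $\|g_{U^c}\|$, so the answer is legal by (S2).

Every query has $f(x)\ge-E$, while $f(0)\le0$. By (S3), $F(-\tau w)\le-\tau$ for $\tau\ge0$. Hence
$$f^*\le\min_{\tau\ge0}\,(-\tau+\mu\tau^2V/2)=-4E .$$
So the output retains at least three quarters of the initial gap. ∎

**Lemma 7 (amplification).** There is an integer $N$, depending only on $\alpha$, with $2\le N\le\alpha^{-C}$ and the following property. From any system of type $(n,E,G,V)$ one can build a system of type $(Nn,E',G',V')$ with
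$$E'G'V'\le\tfrac14N^2EGV .$$

**Lower bound in Theorem 1.** We may assume $\kappa\ge17$. Put
$$\ell=\Big\lfloor\frac{\ln(\kappa/17)}{2\ln N}\Big\rfloor,\qquad r=\big\lfloor(2/N)^\ell\sqrt{\kappa/17}\big\rfloor\ge1 .$$
Apply Lemma 7 $\ell$ times to the chain of length $r$. The resulting system has $EGV\le2r^2(N/2)^{2\ell}\le2\kappa/17$. Lemma 6 gives
$$\mathcal N\ge rN^\ell\ge2^{\ell-1}\sqrt{\kappa/17}\ge c\,\kappa^{1/2+c/\ln(1/\alpha)} . \qquad ∎$$

### 4.2 Proof of Lemma 7

The idea is to hide a descent direction in the noise at each of $m$ time scales. A method could expose it by querying where many old gradients average out. Such queries instead meet side chains, which take time to exhaust. Each query works on the side chains of only one scale, so some scale is neglected. That scale supplies a short vector $w$ in (S3).

Put $\theta=10^{-6}$. In Step 4 we fix absolute constants $\beta\le1/4$ and $m$, and a power of two $K\ge200m$ of order $\alpha^{-2}$. Let $\gamma=1/m$ and $N=K^{m+1}$.

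Divide the $Nn$ probes into $N$ *rounds* of $n$ probes. For $0\le j\le m$, divide the rounds into consecutive *level-$j$ blocks* of $T_j=K^{j+1}$ rounds. At any time, a block is past, current or future. Put
$$\Delta_j=5(1+6\gamma)^jT_j/\theta .$$

#### Step 1. The function

The new function is $F'=E\,\Phi\big((F_\iota/E)_\iota\big)$. Here $\Phi$ is convex and nondecreasing, and the $F_\iota$ use disjoint sets of coordinates. The *inputs* $F_\iota/E$ are of three kinds:

- one *clock* input per round, which is a copy of the given system;
- *side* inputs, which are also copies;
- one *hidden* input $u_B$ per block of level at least 1, with $F_\iota=y_\iota/\sqrt V$ on a single coordinate.

At an admissible point all inputs are at most $0$. Unclosed copies and unrevealed hidden inputs are at least $-1$.

For an interval $J$ of rounds, let $\operatorname{Ch}(J)$ be the chain of its clock inputs. We define a function $\Phi_B$ for each block, and $\Phi$ is the function of the top block. At level 0, put $\Phi_B=\operatorname{Ch}(B)$.

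Let $B$ have level $j\ge1$ and children $B_1,\dots,B_K$, and put $B_0=\emptyset$. Abbreviate $T=T_{j-1}$, $\Delta=\Delta_{j-1}$ and $D=(1+4\gamma)\Delta$. Note that $\gamma\Delta\ge200$. Each child has a true value and a *stand-in*:
$$z_i=\Phi_{B_i}-iD,\qquad \hat z_i=\theta^{-1}\operatorname{Ch}(B_{i-1}\cup B_i)+\Delta-iD .$$

For $r,\hat r\in\mathbb R_+^K$, write $p=r+\hat r$ and $P_l=\sum_{i\le l}p_i$. Let $\Pi$ be the polytope defined by $P_K=1$ and $\hat r_i\le2\theta P_{i-2}$ for all $i$. On $\Pi$, put
$$\Psi(r,\hat r)=\sum_i(r_iz_i+\hat r_i\hat z_i)+\gamma\Delta\sum_lP_l(1-P_l).$$

Give probability vectors the metric $d(p,p')^2=\sum_l(P_l-P'_l)^2$. Let $\mathcal A_i$ be the set of probability vectors with $p_i\ge\theta$. Put $\rho(p)=\min_id(p,\mathcal A_i)$, which is at most $\sqrt K$.

For each dyadic interval $I\subseteq\{1,\dots,K\}$, define
$$S_I=\Big\{p:\ \rho(p)\ge\tfrac12\sqrt{|I|},\ \ \min_{i\in I}d(p,\mathcal A_i)\le\sqrt{|I|}\Big\}.$$
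Discard $I$ if $S_I$ is empty. Every $p$ with $\rho(p)\ge\frac12$ lies in some $S_I$: take $|I|$ to be the least of $1,2,4,\dots$ that is at least $\rho(p)^2$. Let $I^+$ be the set of indices within distance $24|I|/\theta^2$ of $I$.

Put $b_I=\gamma\Delta|I|/200$. Give $I$ its own $R_I=\lfloor b_I/(4\beta)\rfloor\ge b_I/(8\beta)$ side inputs $\sigma_1,\dots,\sigma_{R_I}$, and set
$$s_I=b_I+\beta\operatorname{Ch}(\sigma_1,\dots,\sigma_{R_I},0).$$
For nonpositive inputs, $b_I/2\le s_I\le b_I$. Finally, with $a_j=\alpha\theta^2/\sqrt{80mT}$, define
$$\Phi_B=\max\Big\{\max_\Pi\Psi+a_ju_B,\ \ \max_I\Big[\max_\Pi\big(\Psi-\gamma\Delta\,d(p,S_I)^2\big)+s_I\Big]\Big\}-\gamma K\Delta .$$
The first term is the *hidden branch*, and the others are *interval branches*.

#### Step 2. The rule

We use the subdifferential rules for maxima and for nondecreasing convex compositions [16]. They write a probe as $g=(q_\iota g_\iota)_\iota$, with $q\in\partial\Phi$ and $g_\iota\in\partial F_\iota$. They also expand $q$ into nonnegative multipliers on the terms of the formula for $\Phi$, supported on maximizers. Fix such an expansion, and call a term *used* if its multiplier is positive.

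Pass the probe to every used copy that is not closed. Close each clock at the end of its round. When a block $B$ of level at least 1 ends, reveal $u_B$, close its side copies, and *prune* its interval branches:

- in $s_I$, delete all terms after the first copy that received fewer than $n$ probes;
- restrict the maximum over $\Pi$ in branch $I$ to $p(I^+)\ge\theta/2$.

The constant term of the chain in $s_I$ survives only if all $R_I$ copies received $n$ probes. We then call $I$ *exhausted*. Closing the new system ends all remaining rounds and blocks.

#### Step 3. Properties of the construction

**(a) Coefficients.** At all points and times, each subgradient of $\Phi_B$ has clock coefficients of sum at least 1, supported on $B$. All its coefficients are at most 4.

This follows by induction. Side and hidden coefficients are at most 1. A clock in $B_i$ has coefficient at most
$$(\hat r_i+\hat r_{i+1})/\theta+4r_i\le4P_{i-1}+4p_i\le4 .$$

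**(b) Values.** At admissible points $\Phi_B\le0$. If $B$ is current, then also $\Phi_B\ge-\Delta_j$.

At level 0 this is (Ch). Inductively, $z_i,\hat z_i\le\Delta-iD$, and $\sum_lP_l(1-P_l)\le\sum_ip_i(i-1)$. So $\Psi\le0$, while $s_I\le\gamma K\Delta$. If $B_k$ is the current child, the hidden branch with $r_k=1$ gives
$$\Phi_B\ge-\Delta-KD-1-\gamma K\Delta\ge-(1+6\gamma)K\Delta=-\Delta_j .$$

Thus (S0) and (S1) hold with $G'=4G$ and $E'=5e^6NE/\theta$.

In (c)–(f), the point is admissible, $B$ is current, and $B_k$ is its current child.

**(c) No future block or clock is used.** By (b),
$$z_k-z_i\ge4\gamma\Delta(i-k)\quad(i>k),\qquad z_k-\hat z_i\ge4\gamma\Delta(i-k)\quad(i\ge k+2).$$
Moving mass $\epsilon$ from such an $r_i$ or $\hat r_i$ to $r_k$ stays in $\Pi$. It raises $i-k$ of the $P_l$ by $\epsilon$. So the quadratic term and the distance penalty together change by at most $3\gamma\Delta\epsilon(i-k)$, and the move is a strict improvement in every branch.

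Hence all maximizers have $r_i=0$ for $i>k$, and $\hat r_i=0$ for $i\ge k+2$. The chains in $\hat z_k$ and $\hat z_{k+1}$ contain the current clock, so by (Ch) they use no later clock. The same holds in the current level-0 block. In particular, each clock is probed only in its own round.

**(d) Heavy intervals.** If $d(p,\mathcal A_i)\le\varrho$, then $p$ has mass at least $\theta/2$ within distance $R=\lfloor16\varrho^2/\theta^2\rfloor$ of $i$.

To see this, let $p'\in\mathcal A_i$ be nearest to $p$, and regard $P,P'$ as defined on all integers. Each of the ranges $[i-1-R,i-1]$ and $[i,i+R]$ contains an index where $|P_l-P'_l|\le\theta/4$. Between these two indices $P'$ rises by at least $\theta$, so $P$ rises by at least $\theta/2$.

**(e) Maximizing branches.** By strong concavity in $P$, all maximizers of $\Psi$ have the same vector $p^*$, and
$$\Psi\le\max_\Pi\Psi-\gamma\Delta\,d(p,p^*)^2\quad\text{on }\Pi .$$

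Suppose the hidden branch attains the maximum. Since $s_I>0\ge u_B$, the vector $p^*$ lies in no $S_I$. So $\rho(p^*)<\frac12$. By (d), $p^*$ has mass at least $\theta/2$ on at most $9/\theta^2$ consecutive children.

Suppose branch $I$ attains the maximum, at $p$. Comparison with the hidden branch gives
$$d(p,p^*)^2+d(p,S_I)^2\le\frac{b_I+1}{\gamma\Delta}\le\frac{|I|}{100}.$$
The triangle inequality and (d) then yield
$$\rho(p)>0,\qquad 0.3\sqrt{|I|}\le\rho(p^*)\le1.2\sqrt{|I|},\qquad p(I^+)\ge\theta/2,\qquad p^*(I^+)\ge\theta/2 . \tag{7}$$
At most five lengths $|I|$ satisfy (7). For each length, an index lies in at most $50/\theta^2$ of the sets $I^+$. Hence at most $500/\theta^3$ interval branches attain the maximum.

**(f) One probe uses interval branches of at most one current block.** Suppose an interval branch of $B$ attains the maximum. By (7), every maximizer of every maximizing branch has all $p_i<\theta$. By (c), $P_{k-2}>1-3\theta>\frac12$, so $p_k<2\theta P_{k-2}$.

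Moving the mass $r_k$ to $\hat r_k$ is therefore feasible, and it leaves $p$ unchanged. Also
$$\hat z_k\ge-4T/\theta+\Delta-kD>-kD\ge z_k .$$
So $r_k=0$, and no current block below $B$ is used.

**Consequences.** By (Ch), (c) and (7), pruning removes no term that was ever used. The copies preserve their own tangent planes. Hence $F'$ preserves the tangent planes of all probes.

By (Ch), (e) and (f), each probe is passed to at most $500/\theta^3$ side copies. So at most $500N/\theta^3$ side copies receive $n$ probes.

#### Step 4. Property (S3)

After closing, there is a level $j\in\{1,\dots,m\}$ at which at most $X=500N/(m\theta^3)$ side copies received $n$ probes. Define weights $\omega$ on the inputs as follows.

- Hidden inputs of level $j$ get weight $1/a_j$.
- Surviving side inputs of level $j$ get weight $1/\beta$.
- For each exhausted interval $I$ of a level-$j$ block, the clocks in the children indexed by $I^+$, and in the child just before them, get weight $2/\theta$.
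- All other clocks get weight $\theta$. All remaining inputs get weight 0.

Every subgradient $q$ of a level-$j$ function $\Phi_B$ satisfies $\langle q,\omega\rangle\ge1$. For the hidden branch, the input $u_B$ supplies this. For a surviving side term, its side input does. For the constant term of an exhausted interval, it follows from (a) and the restriction $p(I^+)\ge\theta/2$.

Every stand-in has the same property, because its clock coefficients sum to $1/\theta$. The property therefore passes to all higher blocks, and to $\Phi$.

It remains to bound $\|\omega\|$. An exhausted interval raises the weight of at most $50|I|T_{j-1}/\theta^2$ clocks. It accounts for $R_I\ge|I|T_{j-1}/(320m\theta\beta)$ of the copies counted by $X$. So at most $C\beta N/\theta^4$ clocks are raised.

Each block has fewer than $2K$ intervals. Each interval retains at most one copy with fewer than $n$ probes. So at most $X+2KN/T_j\le X+2N/K$ side inputs of level $j$ survive. Altogether,
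$$\frac{\|\omega\|^2}{N}\le\theta^2+\frac{C\beta}{\theta^6}+\frac{500}{m\theta^3\beta^2}+\frac{2}{K\beta^2}+\frac{80m}{\alpha^2\theta^4K}.$$

Choose $\beta$ small, then $m$ large, and then $K\le C\alpha^{-2}$ large, so that
$$\|\omega\|^2\le W:=2\theta^2N\qquad\text{and}\qquad W\ge1 .$$
Then $N=K^{m+1}\le\alpha^{-C}$.

Let $w_\iota$ be the vector given by (S3) for each copy, and let $w_\iota=\sqrt V$ for hidden inputs. The vector $w=(\omega_\iota w_\iota)_\iota$ has $\|w\|^2\le WV$. This proves (S3) with $V'=2WV$.

#### Step 5. Property (S2)

Consider a probe, and let $q_H$ be the part of $q$ on unrevealed hidden inputs. By (c), only current blocks contribute to $q_H$.

Let $\lambda$ be the multiplier of the hidden branch of the current level-$j$ block. By (a) and (e), this branch puts clock coefficients of sum at least $\lambda\theta/2$ on at most $10T_{j-1}/\theta^2$ clocks. All other contributions to $q$ are nonnegative. Therefore
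$$\|q\|^2\ge\frac{\lambda^2\theta^4}{40T_{j-1}}=\frac{2m}{\alpha^2}(\lambda a_j)^2 .$$
Summing over the $m$ levels gives $\|q_H\|^2\le\frac12\alpha^2\|q\|^2$. Also $\|q\|^2\ge1/W$, because $q$ remains a subgradient of the final $\Phi$.

Each used copy satisfies the inequality in (S2). For a closed copy, this holds because (S3) gives $\|g_\iota\|^2\ge1/V$. Hidden inputs have $\|g_\iota\|^2=1/V$. Summing over the inputs,
$$\|g_{U^c}\|^2\le\alpha^2\Big(\|g\|^2-\frac{\|q\|^2}{V}\Big)+\frac{\|q_H\|^2}{V}\le\alpha^2\Big(\|g\|^2-\frac1{2WV}\Big).$$
This is (S2) for $V'$. Finally,
$$E'G'V'=80e^6\theta\,N^2EGV\le\tfrac14N^2EGV .$$
This proves Lemma 7 and completes the proof of Theorem 1. ∎
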